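\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\M}{\mathscr{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PM}{\mathbf{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\Pp}[1]{\Phi^{\perp}_{#1}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title{\bf A Short Proof of Rapid Mixing for\\ High-Dimensional Bayesian Variable Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang, Wainwright and Jordan showed that a Metropolis-Hastings random walk for sparse Bayesian linear regression mixes in time nearly linear in the number of covariates. We give a short, self-contained proof of their theorem, with explicit constants. Their proof and its later refinements route flow along paths in the model space. We use no paths: moving each model to a much more probable neighbor defines an operator of norm at most $1/2$, and the triangle inequality then controls both ends of the spectrum. The neighbors come from one averaging computation that covers additions and swaps together. The proof needs no prior consistency theorem, and it applies to the original chain as well as to its lazy version.
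\end{abstract}

\section{Introduction}

When a regression problem has many more covariates than observations, a Bayesian analysis places a sparsity prior on subsets of covariates and reports the posterior over these subsets~\cite{GM93}. There are too many subsets to enumerate, so the posterior is usually explored by a Markov chain that adds, deletes or swaps covariates. The cost of this procedure is governed by the mixing time of the chain.

Yang, Wainwright and Jordan~\cite{YWJ} proved that, with $n$ observations, $p$ covariates and models of size at most $s_0$, such a chain mixes in $\mathcal{O}(p s_0^2\, n\log p)$ steps with high probability. Their argument has two halves. The statistical half shows that every model other than the true one has a neighbor of much higher posterior probability. The Markov chain half joins these moves into canonical paths~\cite{DS91,Sin92}, bounds the congestion of the paths, and finishes with a separate theorem on posterior consistency.

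The Markov chain half has since been made general and sharper. Zhou and Chang~\cite[Theorems 1 and 2]{ZC} observed that improving neighbors already imply posterior concentration, and used weighted families of paths to remove the path length, here a factor $s_0$, from the bound. Zhou and Smith~\cite[Lemma 3]{ZS} obtained a spectral gap of the same order by weighting the edges of the paths, and Chang and Zhou~\cite{CZ} developed the method further with multicommodity flows. Drift conditions have been used for informed samplers~\cite{ZYVRR,CZ}, but those results do not cover the random walk. For the model considered here, these papers rely on the argument of~\cite{YWJ} for the improving neighbors. The simplest proof known to us is thus the statistical half of~\cite{YWJ} followed by one of the weighted path bounds.

The purpose of this paper is to simplify both halves. For the first, we test each missing covariate with a damped copy of its true coefficient, and average over the missing covariates. Damping ensures that the test never enlarges the missing signal, so a swap can be treated as an addition plus an ordinary deletion. This replaces the greedy selection rules and the separate analysis of swaps in~\cite{YWJ}. For the second, let $U$ denote composition with the map that sends a model to its improving neighbor. A count of preimages gives $\|U\|\le 1/2$ in $L^2$ of the posterior, so that $\|f\pm Uf\|\ge\|f\|/2$. The minus sign bounds the second eigenvalue of the chain and the plus sign bounds the smallest one. There are no paths, weights or congestion estimates. From the literature we use only Gaussian concentration and the standard bound on total variation in terms of eigenvalues.

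Several ingredients have earlier sources. The plan of finding an improving neighbor, and the use of Gaussian concentration for the noise, are from~\cite{YWJ}. The saving of a factor $s_0$, which our bound shares, is due to~\cite{ZC,ZS}. The inequality with the minus sign is an easy case of a weighted Hardy inequality on a tree~\cite{EHP}, and Hardy inequalities were applied to spectral gaps by Miclo~\cite{Mic99}. The quadratic form with the plus sign is the one used by Diaconis and Stroock~\cite{DS91}. Averaging over the true support is a familiar device in the analysis of greedy methods~\cite{SSZ,Zha11}. Finally, Lemma~\ref{LemSignal} uses Maurey's random sparsification, in the manner of Oliveira's transfer principle~\cite{Oli}.

Section~\ref{SecBackground} fixes the model and the algorithm. Section~\ref{SecMain} states the result and matches it with Theorem~2 of~\cite{YWJ}. Section~\ref{SecProofs} contains the proofs, and Section~\ref{SecDiscussion} a brief discussion. The appendix deals with large values of the sparsity penalty. Numbered references to~\cite{YWJ} are to the arXiv version of May 2015.

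\section{Background and problem formulation}
\label{SecBackground}

\subsection{Variable selection in the Bayesian setting}

We observe $Y=X\beta^*+w$, where $X\in\real^{n\times p}$ is fixed, $w\sim\mathcal{N}(0,\sigma_0^2I_n)$ and $p\ge n\ge2$. A model is a subset $\gamma\subseteq[p]$, and for an integer $s_0\ge1$ the model space is $\M=\{\gamma:|\gamma|\le s_0\}$. We write $\Phi_\gamma$ for the orthogonal projection onto the span of the columns $\{X_j, j\in\gamma\}$, and $\Pp{\gamma}=I-\Phi_\gamma$. We abbreviate $\gamma\cup\{j\}$ and $\gamma\setminus\{k\}$ to $\gamma+j$ and $\gamma-k$.

The prior of~\cite{YWJ} gives $\gamma\in\M$ a weight proportional to $p^{-\kappa|\gamma|}$, gives the noise precision $\phi$ the improper density $1/\phi$, and draws $\beta_\gamma$ from the $g$-prior $\mathcal{N}(0,g\phi^{-1}(X_\gamma^TX_\gamma)^{-1})$. We take $\kappa>0$ and $g\ge1$, and define $\alpha$ and $\mu$ by
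\[
1+g=p^{2\alpha}\qquad\text{and}\qquad \mu=\kappa+\alpha .
\]
Given $(\gamma,\phi)$, the model makes $Y$ a centered Gaussian vector with covariance $\phi^{-1}(I+g\Phi_\gamma)$. Integrating over $\phi$ yields the posterior
\begin{equation}
\label{EqnPost}
\pi(\gamma)\;\propto\;p^{-\mu|\gamma|}\,R(\gamma)^{-n/2},
\qquad\text{where}\quad R(\gamma)=\frac{\|Y\|^2}{g}+\|\Pp{\gamma}Y\|^2 .
\end{equation}

\subsection{The Metropolis-Hastings algorithm}

From the state $\gamma$, the sampler tosses a fair coin. On heads it proposes to flip a uniformly chosen coordinate. On tails it proposes to exchange a uniformly chosen element of $\gamma$ for a uniformly chosen element of $\gamma^c$, and stays put if $\gamma=\emptyset$. A proposal $\gamma'$ is accepted with probability $\min\{1,\pi(\gamma')/\pi(\gamma)\}$, where $\pi=0$ outside $\M$. The proposal is symmetric, so the transition matrix $\PM$ is reversible with respect to $\pi$. Call two models in $\M$ \emph{neighbors} if they differ by one flip or one exchange. Then
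\begin{equation}
\label{EqnUphill}
\PM(\gamma,\gamma')\ge\frac{1}{2ps_0}\qquad\text{whenever $\gamma'$ is a neighbor of $\gamma$ with $\pi(\gamma')\ge\pi(\gamma)$.}
\end{equation}

\subsection{Background on mixing times}

The mixing time $\tau_\epsilon$ is the least $t$ such that $\|\PM^{t'}(\gamma,\cdot)-\pi\|_{TV}\le\epsilon$ for all $\gamma\in\M$ and all $t'\ge t$. Let $\lambda_*$ be the largest modulus of an eigenvalue of $\PM$ on the functions with $\pi$-mean zero. Reversibility and the Cauchy-Schwarz inequality give the standard bound~\cite[Proposition 3]{DS91}
\begin{equation}
\label{EqnTV}
\|\PM^t(\gamma,\cdot)-\pi\|_{TV}\le\frac{\lambda_*^t}{2\sqrt{\pi(\gamma)}} .
\end{equation}

\section{Main results and their consequences}
\label{SecMain}

\subsection{Assumptions}

Let $S\subseteq[p]$ be the set of influential covariates, which serves as the true model, and let $s^*=|S|$. The case $S=\emptyset$ is allowed. The following are the assumptions of~\cite{YWJ}, with numerical values supplied for the constants.

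\paragraph{Assumption A (Regression vector):}
We have $\|X\beta^*\|^2\le g\sigma_0^2\log p$ and $\|X_{S^c}\beta^*_{S^c}\|^2\le\Lt\sigma_0^2\log p$ for some $\Lt\ge0$.

\paragraph{Assumption B (Design matrix):}
Every column has $\|X_j\|^2=n$. There are $\nu\in(0,1]$ and $L\ge0$ such that $\|Xv\|^2\ge n\nu\|v\|^2$ for all $v$ with at most $s_0$ nonzero entries, and such that, for $Z\sim\mathcal{N}(0,I_n)$,
\[
\E\Big[\max_{\gamma\in\M}\,\max_{j\notin\gamma}\frac{|\ip{\Pp{\gamma}X_j}{Z}|}{\sqrt n}\Big]\le\frac12\sqrt{L\nu\log p}.
\]

\paragraph{Assumption C (Hyperparameters):}
We have $\mu\ge8(L+\Lt)+7/4$.

\paragraph{Assumption D (Sparsity):}
With $\omega=\max_{\gamma\in\M}\|(X_\gamma^TX_\gamma)^{-1}X_\gamma^TX_{S\setminus\gamma}\|_{\mathrm{op}}^2$, we have
\[
(2\nu^{-2}\omega+1)\,s^*\le s_0\le\frac{n}{32\log p}
\qquad\text{and}\qquad \mu s^*\log p\le10^{-4}\nu n .
\]
Since $p\ge n\ge32\log p$, this assumption forces $p>100$.

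\subsection{Sufficient conditions for rapid mixing}

\begin{theorem}[Rapid mixing]
\label{ThmMain}
Suppose that Assumptions A--D hold, and that
\begin{equation}
\label{EqnBetamin}
|\beta_j^*|^2\ge10^4\,\nu^{-2}\mu\,\sigma_0^2\,\frac{\log p}{n}\qquad\text{for all } j\in S .
\end{equation}
Then with probability at least $1-3p^{-1/256}$, for every $\epsilon\in(0,1)$,
\begin{equation}
\label{EqnMain}
\tau_\epsilon\le4ps_0\big\{(\alpha n+\mu s_0)\log p+2\log(1/\epsilon)\big\}.
\end{equation}
\end{theorem}

Spending one factor of $s_0$ removes $\kappa$ from the bound.

\begin{corollary}
\label{CorMain}
Under the same conditions and with the same probability,
\[
\tau_\epsilon\le8ps_0^2\big\{\alpha n\log p+\log(1/\epsilon)\big\}\qquad\text{for every }\epsilon\in(0,1).
\]
\end{corollary}

Corollary~\ref{CorMain} contains Theorem~2 of~\cite{YWJ}, which asserts that
\[
\tau_\epsilon\le c_1ps_0^2\big(c_2\alpha(n+s_0)\log p+\log(1/\epsilon)+2\big)
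\]
with probability at least $1-4p^{-c}$, for universal constants $c_1,c_2,c$. That theorem covers two regimes. In the high SNR regime, $S$ is the support of $\beta^*$ and $|\beta_j^*|^2\ge c_0(\alpha+\kappa+L)\sigma_0^2\log p/n$ on $S$. In the low SNR regime $S=\emptyset$, and~\eqref{EqnBetamin} is vacuous. It assumes A, B and the lower bound on $s_0$ as above, together with
\[
\kappa+\alpha\ge C_1(L+\Lt)+2\qquad\text{and}\qquad s_0\le\frac{1}{8C_0K}\Big\{\frac{n}{\log p}-16\Lt\sigma_0^2\Big\},
\]
for constants $C_1$, $C_0>4$ and $K\ge4$. Our hypotheses follow in both regimes when
\[
C_1\ge8,\qquad c_0\ge10^5\nu^{-2},\qquad 8C_0K\ge10^5(\kappa+\alpha)/\nu .
\]
In~\cite{YWJ} the exponent $\alpha$ is specified only through $g\asymp p^{2\alpha}$. It then differs from ours by $\mathcal{O}(1/\log p)$, which for large $p$ is absorbed by the room between $7/4$ and $2$, and between $10^4$ and $10^5$.

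The dependence of $c_0$ and $C_0$ on the constants $\nu$ and $\kappa$ is not displayed in the statement in~\cite{YWJ}, but the proof there has it too. Appendix~B.2 of that paper uses $\nu^2c_0(L+\Lt+\alpha+\kappa)\ge64(\alpha+\kappa+3)$ and $64(\alpha+\kappa+3)s^*\log p\le\nu n$. Up to numerical factors, these are~\eqref{EqnBetamin} and the last inequality of Assumption~D. We show in Appendix~\ref{AppSlow} that the theorem would be false if $C_0$ could not depend on $\kappa$.

\section{Proofs}
\label{SecProofs}

We first deduce Theorem~\ref{ThmMain} from three lemmas, and then prove the lemmas in order. Let $\beta\in\real^p$ agree with $\beta^*$ on $S$ and vanish elsewhere, so that
\[
Y=X\beta+u,\qquad\text{where}\quad u=w+X_{S^c}\beta^*_{S^c}.
\]
Set $\Lambda=(\mu-3/2)/8$ and $\delta^2=4\Lambda\sigma_0^2\log p$. By Assumption~C, $\Lambda\ge L+\Lt+1/32$.

\subsection{Proof of Theorem~\ref{ThmMain}}

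The first lemma holds for any reversible chain on a finite set $\M$ with $\pi>0$.

\begin{lemma}
\label{LemGap}
Let $S\in\M$ and $q\in(0,1]$. Suppose that a map $\G:\M\setminus\{S\}\to\M$ satisfies
\[
\PM(\gamma,\G(\gamma))\ge q\ \text{ for all }\gamma\ne S,
\qquad\text{and}\qquad
\pi\big(\G^{-1}(\gamma')\big)\le\tfrac14\pi(\gamma')\ \text{ for all }\gamma'\in\M .
\]
Then $\pi(S)\ge3/4$ and $\lambda_*\le1-q/4$.
\end{lemma}

The second lemma collects all that we need to know about the noise.

\begin{lemma}
\label{LemNoise}
With probability at least $1-3p^{-1/256}$, the following hold for all $\gamma\in\M$ and $j\notin\gamma$:
\begin{enumerate}
\item[(a)] $|\ip{\Pp{\gamma}X_j}{u}|\le\delta\max\{\|\Pp{\gamma}X_j\|,\sqrt{n\nu}\}$, which is at most $\delta\sqrt n$;
\item[(b)] $\|\Pp{\gamma}Y\|^2\ge n\sigma_0^2/4$;
\item[(c)] $\|w\|^2\le2n\sigma_0^2$.
\end{enumerate}
\end{lemma}

The third lemma is deterministic, and supplies the map $\G$.

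\begin{lemma}
\label{LemNeighbor}
Suppose that the conclusions of Lemma~\ref{LemNoise} hold, and let $\gamma\in\M$.
\begin{enumerate}
\item[(a)] If $S\subseteq\gamma$, then $\pi(\gamma)\le p^{-3/2}\pi(\gamma-k)$ for every $k\in\gamma\setminus S$.
\item[(b)] If $S\not\subseteq\gamma$, then $\pi(\gamma)\le p^{-3}\pi(\gamma')$ for some neighbor $\gamma'$ of $\gamma$.
\end{enumerate}
\end{lemma}

Work on the event of Lemma~\ref{LemNoise}. For $\gamma\ne S$, let $\G(\gamma)$ be any neighbor provided by Lemma~\ref{LemNeighbor}. A given model $\gamma'$ has at most $p$ preimages of type (a) and at most $p^2$ of type (b). Hence
\[
\pi\big(\G^{-1}(\gamma')\big)\le\big(p^{-1/2}+p^{-1}\big)\pi(\gamma')\le\tfrac14\pi(\gamma').
\]
By~\eqref{EqnUphill}, Lemma~\ref{LemGap} applies with $q=1/(2ps_0)$, and gives $\lambda_*\le1-1/(8ps_0)$.

Every value of $R$ lies between $\|Y\|^2/g$ and $(1+g)\|Y\|^2/g$. So by~\eqref{EqnPost}, every $\gamma\in\M$ satisfies
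\[
\pi(\gamma)\ge\pi(S)\,p^{-\mu s_0}(1+g)^{-n/2}\ge\tfrac34\,p^{-\mu s_0-\alpha n}.
\]
Substituting the two bounds into~\eqref{EqnTV} gives
\[
\tau_\epsilon\le1+8ps_0\Big\{\tfrac12(\alpha n+\mu s_0)\log p+\log(1/\epsilon)-\tfrac12\log3\Big\},
\]
which implies~\eqref{EqnMain}. \qed

\subsection{Proof of Lemma~\ref{LemGap}}

Summing the second hypothesis over $\gamma'$ gives $1-\pi(S)\le1/4$. Stationarity then gives $\pi(S)\le\pi(S)\PM(S,S)+1/4$, so that $\PM(S,S)\ge2/3$.

In this proof, norms and inner products are those of $L^2(\pi)$. Define $(Uf)(\gamma)=f(\G(\gamma))$ for $\gamma\ne S$, and $(Uf)(S)=0$. Then
\begin{equation}
\label{EqnContract}
\|Uf\|^2=\sum_{\gamma'}\pi\big(\G^{-1}(\gamma')\big)f(\gamma')^2\le\tfrac14\|f\|^2,
\qquad\text{and so}\qquad \|f\pm Uf\|\ge\tfrac12\|f\|.
\end{equation}
In the identity
\[
\ip{f}{(I\pm\PM)f}=\frac12\sum_{\gamma,\gamma'}\pi(\gamma)\PM(\gamma,\gamma')\big(f(\gamma)\pm f(\gamma')\big)^2,
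\]
keep only the pair $(S,S)$ and the pairs $(\gamma,\G(\gamma))$ and $(\G(\gamma),\gamma)$. These ordered pairs are distinct, because $\pi(\G(\gamma))\ge4\pi(\gamma)$. Using reversibility, $2\PM(S,S)\ge q$ and~\eqref{EqnContract}, we obtain
\[
\ip{f}{(I\pm\PM)f}\ge q\|f\pm Uf\|^2\ge\frac q4\|f\|^2 .
\]
Here $f$ is arbitrary for the plus sign, and $f(S)=0$ is required for the minus sign. If $f$ has mean zero, then subtracting the constant $f(S)$ leaves $\ip{f}{(I-\PM)f}$ unchanged and does not decrease $\|f\|$. Thus $\ip{f}{(I\pm\PM)f}\ge q\|f\|^2/4$ for both signs and all $f$ of mean zero. \qed

\subsection{Proof of Lemma~\ref{LemNoise}}

For part (a), define
\[
W(z)=\max_{\gamma\in\M}\,\max_{j\notin\gamma}\frac{|\ip{\Pp{\gamma}X_j}{z}|}{\max\{\|\Pp{\gamma}X_j\|,\sqrt{n\nu}\}} .
\]
This is a $1$-Lipschitz seminorm, and Assumption~B gives $\E W(Z)\le\frac12\sqrt{\Lambda\log p}$. Gaussian concentration~\cite{Led01} states that $\mathbb{P}[W(Z)>\E W(Z)+x]\le e^{-x^2/2}$ for all $x\ge0$ and any $1$-Lipschitz $W$. So $W(w)\le\delta/2$, except with probability $p^{-\Lambda/8}\le p^{-1/256}$. Assumption~A gives $W(u-w)\le\|u-w\|\le\delta/2$, and therefore $W(u)\le\delta$.

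For part (b), it suffices to consider the models of size exactly $s_0$. There are at most $p^{s_0}\le e^{n/32}$ of them, and for each one $\Pp{\gamma}$ has rank $d=n-s_0\ge0.99n$. A Gaussian integral gives
\[
\E\exp\Big(-\frac{\|\Pp{\gamma}Y\|^2}{2\sigma_0^2}\Big)=2^{-d/2}\exp\Big(-\frac{\|\Pp{\gamma}X\beta^*\|^2}{4\sigma_0^2}\Big)\le2^{-d/2}.
\]
By Markov's inequality and a union bound, (b) fails with probability at most $e^{n/32+n/8}\,2^{-0.495n}\le e^{-n/8}$.

Finally $\E\exp(\|w\|^2/(4\sigma_0^2))=2^{n/2}$, so (c) fails with probability at most $(2/e)^{n/2}\le e^{-n/8}$. Since $e^{-n/8}\le p^{-4}$, the lemma follows. \qed

\subsection{Proof of Lemma~\ref{LemNeighbor}}

Let $D=S\setminus\gamma$ be the missing covariates and $B=\gamma\setminus S$ the superfluous ones. We begin with the cost of a deletion, which serves in both parts.

Take any $c\in\real^p$ supported on $S$, and write $\Phi_\gamma Xc=X\theta$ with $\theta$ supported on $\gamma$. The entries of $\theta$ on $B$ are entries of $(X_\gamma^TX_\gamma)^{-1}X_\gamma^TX_Dc_D$, so
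\begin{equation}
\label{EqnOmega}
\|\theta_B\|^2\le\omega\|c_D\|^2 .
\end{equation}
For $k\in B$, the operator $\Phi_\gamma-\Phi_{\gamma-k}$ projects onto the line through $\Pp{\gamma-k}X_k$. By Assumption~B, this vector has squared length in $[n\nu,n]$. The projection sends $Xc$ to $\theta_k\Pp{\gamma-k}X_k$, and by Lemma~\ref{LemNoise}(a) it sends $u$ to a vector of length at most $\delta$. Therefore
\begin{equation}
\label{EqnDelete}
\|\Pp{\gamma-k}(Xc+u)\|^2\le\|\Pp{\gamma}(Xc+u)\|^2+\big(\sqrt n\,|\theta_k|+\delta\big)^2 .
\end{equation}

\subsubsection{Case $S\subseteq\gamma$}

Take $c=\beta$. Since $D$ is empty, $\theta_B=0$, and~\eqref{EqnDelete} gives $R(\gamma-k)\le R(\gamma)+\delta^2$. By Lemma~\ref{LemNoise}(b),
\[
\frac{\pi(\gamma)}{\pi(\gamma-k)}\le p^{-\mu}\Big(1+\frac{4\delta^2}{n\sigma_0^2}\Big)^{n/2}\le p^{-\mu+8\Lambda}=p^{-3/2}.
\]

\subsubsection{Case $S\not\subseteq\gamma$}

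Let $m=|D|\ge1$, let $\rho=3\nu/4$, and let $A=\|\Pp{\gamma}X\beta\|^2$ be the unexplained signal.

\begin{lemma}
\label{LemSignal}
We have $A\ge\rho n\|\beta_D\|^2$.
\end{lemma}

This is immediate from Assumption~B when $|\gamma\cup S|\le s_0$. The general case is proved in Section~\ref{SecSignal}. Put $H=\rho A/m$. By Lemma~\ref{LemSignal} and~\eqref{EqnBetamin},
\begin{equation}
\label{EqnH}
H\ge\frac{\rho^2n\|\beta_D\|^2}{m}\ge5625\,\mu\sigma_0^2\log p\ge10^4\delta^2 .
\end{equation}

For $j\in D$, define $Y^{(j)}=Y-\rho\beta_jX_j$. We expand the square, use $\sum_{j\in D}\beta_j\Pp{\gamma}X_j=\Pp{\gamma}X\beta$, and apply Lemma~\ref{LemNoise}(a) and~\eqref{EqnH}:
\begin{align}
\frac1m\sum_{j\in D}\|\Pp{\gamma}Y^{(j)}\|^2-\|\Pp{\gamma}Y\|^2
&=-\frac{2\rho A}{m}-\frac{2\rho}{m}\sum_{j\in D}\beta_j\ip{\Pp{\gamma}X_j}{u}+\frac{\rho^2}{m}\sum_{j\in D}\beta_j^2\|\Pp{\gamma}X_j\|^2\notag\\
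&\le-2H+2\delta\rho\sqrt{\frac nm}\,\|\beta_D\|+\frac{\rho^2n\|\beta_D\|^2}{m}\notag\\
&\le-H+2\delta\sqrt H .\label{EqnAverage}
\end{align}
Fix a $j\in D$ whose term is at most the average.

If $|\gamma|<s_0$, let $\eta=\gamma$. If $|\gamma|=s_0$, we make room for $j$ by one deletion. We have $Y^{(j)}=Xc+u$, where $c$ is $\beta$ with its $j$th entry multiplied by $1-\rho$, so $\|c_D\|\le\|\beta_D\|$. Moreover $|B|=s_0-s^*+m>2\nu^{-2}\omega m$ by Assumption~D. By~\eqref{EqnOmega} and~\eqref{EqnH}, some $k\in B$ has
\[
n\theta_k^2\le\frac{n\omega\|\beta_D\|^2}{|B|}\le\frac{\nu^2n\|\beta_D\|^2}{2m}\le\frac89H,
\]
and we let $\eta=\gamma-k$.

In either case $\gamma'=\eta+j$ is a neighbor of $\gamma$. Since $j\in\gamma'$, we have $\Pp{\gamma'}Y=\Pp{\gamma'}Y^{(j)}$, whose length is at most $\|\Pp{\eta}Y^{(j)}\|$. Combining~\eqref{EqnDelete} with~\eqref{EqnAverage}, and using $\delta\le\sqrt H/100$, we find
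\begin{equation}
\label{EqnGain}
R(\gamma')-R(\gamma)\le-H+2\delta\sqrt H+\Big(\sqrt{8H/9}+\delta\Big)^2\le-\frac H9+4\delta\sqrt H+\delta^2\le-\frac H{15}.
\end{equation}

It remains to compare $H$ with $R(\gamma)$. As $s^*\ge1$, Assumptions~C and~D give $\Lt\log p\le10^{-4}n$. Then Assumption~A and Lemma~\ref{LemNoise}(c) give $\|u\|^2\le2.1n\sigma_0^2$ and $\|Y\|^2/g\le2\sigma_0^2\log p+4n\sigma_0^2\le4.1n\sigma_0^2$. Hence $R(\gamma)\le2A+9n\sigma_0^2$, and by~\eqref{EqnH} and Assumption~D,
\[
\frac{R(\gamma)}{H}\le\frac{8s^*}{3\nu}+\frac{9n}{5625\,\mu\log p}\le\frac{n}{500\,\mu\log p}.
\]
Together with~\eqref{EqnPost} and~\eqref{EqnGain}, this yields
\[
\frac{\pi(\gamma)}{\pi(\gamma')}\le p^{\mu}\exp\Big(-\frac{nH}{30R(\gamma)}\Big)\le p^{-15\mu}\le p^{-3},
\]
as claimed. \qed

\subsection{Proof of Lemma~\ref{LemSignal}}
\label{SecSignal}

The set $\gamma\cup S$ can have up to $s_0+s^*$ elements, whereas Assumption~B concerns sets of size $s_0$. The proof of Lemma~8 in~\cite{YWJ} applies the eigenvalue bound to this larger set without comment. A reader who is willing to assume the bound at size $s_0+s^*$ can skip this subsection, whose only purpose is to avoid that assumption.

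Take $c=\beta$ in~\eqref{EqnOmega} and put $v=\beta-\theta$. Then $v$ is supported on $S\cup B$, and
\[
A=\|Xv\|^2,\qquad v_D=\beta_D,\qquad\|v_B\|^2\le\omega\|\beta_D\|^2 .
\]
The quadratic form $Q(x)=\|Xx\|^2/n-\nu\|x\|^2$ has diagonal entries $1-\nu$, and is nonnegative on vectors with at most $s_0$ nonzero entries. It suffices to show that $Q(v)\ge-\nu\|\beta_D\|^2/4$.

Let $N=|B|$ and $r=s_0-s^*$. If $N\le r$ or $\omega=0$, then $v$ has at most $s_0$ nonzero entries and we are done. Otherwise $r\ge2\nu^{-2}\omega s^*>0$ and $1\le r<N\le r+s^*$. Form a random vector $\tilde v$ from $v$ by choosing $r$ of the coordinates in $B$ uniformly at random, multiplying them by $N/r$, and setting the rest of $B$ to zero. Each multiplier has mean $1$ and variance $V=(N-r)/r\le s^*/r$. Two distinct multipliers have covariance $-V/(N-1)$, because the multipliers have a constant sum. Regard $v_B$ as a vector in $\real^p$. Both $\tilde v$ and $v_B$ have at most $s_0$ nonzero entries, so
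\[
0\le\E\,Q(\tilde v)=Q(v)+\frac{V}{N-1}\Big\{N(1-\nu)\|v_B\|^2-Q(v_B)\Big\}\le Q(v)+\frac{2s^*}{r}(1-\nu)\,\omega\|\beta_D\|^2 .
\]
The last term is at most $\nu^2(1-\nu)\|\beta_D\|^2\le\nu\|\beta_D\|^2/4$. \qed

\subsection{Proof of Corollary~\ref{CorMain}}

Since $g\ge1$, we have $\alpha\log p\ge1/3$. If $s^*\ge1$, Assumption~D gives $\mu\log p\le10^{-4}n\le\alpha n\log p$. Then $(\alpha n+\mu s_0)\log p\le2s_0\alpha n\log p$, and the claim follows from~\eqref{EqnMain}. If $s^*=0$, the assumptions put no upper bound on $\kappa$, and the claim follows from the stronger bound in Appendix~\ref{AppNull}. \qed

\section{Discussion}
\label{SecDiscussion}

We have reduced the rapid mixing theorem of~\cite{YWJ} to three elementary inequalities: the contraction~\eqref{EqnContract}, the deletion cost~\eqref{EqnDelete} and the average~\eqref{EqnAverage}. Because Lemma~\ref{LemGap} also bounds the smallest eigenvalue, the result holds for the sampler as it is actually run. The lazy chain $(I+\PM)/2$ treated in the earlier proofs is covered by halving $q$.

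Lemma~\ref{LemGap} makes no use of the regression structure. If $1/4$ is replaced by $a^2\le1/4$, the same proof gives $\lambda_*\le1-q(1-a)^2$, and the bound on the second eigenvalue holds for every $a<1$. It can therefore replace the path argument in other model selection problems with improving neighbors. Our method gives no information when a coefficient lies near the detection threshold, where such neighbors need not exist, and we have made no attempt to optimize the numerical constants.

\appendix

\section{Large values of the sparsity penalty}

\subsection{The null model with arbitrary $\kappa$}
\label{AppNull}

Let $S=\emptyset$, and work on the event of Lemma~\ref{LemNoise}. By Lemma~\ref{LemNeighbor}(a), a step from $\gamma$ lowers the model size with probability $|\gamma|/(2p)$, and raises it with probability at most $p^{-3/2}/2$. Run two independent copies of the chain, one from an arbitrary model and one from $\pi$, and let $V_t\le2s_0$ be the sum of their sizes. Whenever $V_t\ge1$, the conditional mean of $V_{t+1}$ is at most
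\[
\Big(1-\frac1{2p}\Big)V_t+p^{-3/2}\le\Big(1-\frac1{4p}\Big)V_t .
\]
So the probability that the copies have not met at $\emptyset$ by time $t$ is at most $2s_0e^{-t/(4p)}$. The coupling inequality gives $\tau_\epsilon\le1+4p\log(2s_0/\epsilon)$, which is below the bound of Corollary~\ref{CorMain}.

\subsection{Example of slow mixing}
\label{AppSlow}

We show that the constant $C_0$ of~\cite{YWJ} must grow with $\kappa$. Fix any admissible values of $c_0,C_0,C_1,K$, and let $M=8C_0K$. Take
\[
p=n,\qquad X=\sqrt n\,I_n,\qquad\sigma_0=1,\qquad1+g=n^4,\qquad s_0=s^*=s=\lfloor n/(M\log n)\rfloor .
\]
Let $\beta_j^*=n$ for $j\le s$ and $\beta_j^*=0$ otherwise. Let $\kappa$ be a constant with $\mu\ge\max\{2M+5,\,16C_1+2\}$. For large $n$, all the displayed conditions of~\cite{YWJ} for the high SNR regime hold, with $\nu=1$, $L=16$ and $\Lt=\omega=0$.

Suppose that $\|w\|^2\le2n$, which has probability at least $1-e^{-n/8}$. Then $Y_j^2=(1+o(1))n^3$ uniformly in $j\le s$, and $\sum_{j>s}Y_j^2\le2n$. For large $n$ it follows that $R(\emptyset)\le(1+2/s)R(\{j\})$ for every $j$, that $R(\emptyset)\ge n^3$, and that $R(S)\le3n$. Consequently
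\[
\frac{\pi(\{j\})}{\pi(\emptyset)}\le n^{-\mu}e^{n/s}\le n^{-5}
\qquad\text{and}\qquad
\frac{\pi(S)}{\pi(\emptyset)}\ge e^{-\mu n/M}\Big(\frac{n^2}{3}\Big)^{n/2}\ge1 .
\]
Thus $\pi(\emptyset)\le1/2$, while the chain leaves $\emptyset$ with probability at most $n^{-5}/2$ per step. Hence $\tau_{1/4}\ge n^5/2$, although $ps_0^2\,n\log p\le n^4$.

\end{document}
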